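# Conductance Fluctuations of Disordered Mesoscopic Devices with Arbitrary Shape and Arbitrary Contacts

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The conductance energy autocorrelation function $C(\omega)$ of a metallic $n$-probe device is calculated to leading order in the inverse conductance. The shape of the device, the transparency of its contacts, and the ratio of decay width to Thouless energy are arbitrary. For a diffusive conductor, $C$ is shown to be always a positive superposition of the non-Lorentzian line shapes found by Zirnbauer for many weakly coupled probes. Conversely, every such superposition is a limit of correlation functions of metallic devices. It follows that $C(\omega)\ge -C(0)/8$, with equality only in Zirnbauer's limit. The energy integral of $C$ is obtained in closed form, and the devices for which it vanishes are identified.

## 1. Introduction

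The conductance of a small phase-coherent metal is a random function of the Fermi energy, with fluctuations of order $e^2/h$ [1]. Its autocorrelation function is often fitted to a Lorentzian. Zirnbauer [2] found a class of devices for which such a fit fails qualitatively. He assumed that the decay width $\Gamma$ is small compared with the Thouless energy $E_c$, and that the contacts are numerous and weak. For $\Gamma$ large compared with the level spacing $\Delta$ he obtained

$$
\langle\delta g_{ab}(E+\omega)\,\delta g_{cd}(E)\rangle=c_k\,p_ap_bp_cp_d\,\frac{1-\omega^2/\Gamma^2}{(1+\omega^2/\Gamma^2)^2}. \tag{1}
$$

Here $p_a$ is the probability of emission into lead $a$, and $c_k=16,8,4,2$ for the universality classes I, IIa, III, IIb. The function (1) is negative for $|\omega|>\Gamma$, and its integral is zero.

Much is known for other devices. Diffusive conductors with good contacts are treated in Refs. [1,3,4], and wires with imperfect contacts in Ref. [5]. For a single cavity, the results of Efetov [6] and of Brouwer and Beenakker [7] were extended by Barbosa, Hussein and Ramos [8], who gave the crossover from a Lorentzian to (1) as the barriers are raised. The most general result known to us is due to Campagnano and Nazarov [9]. They expressed the fluctuations of any circuit through a determinant, which has to be evaluated for each device. Related work on networks is in Refs. [10,11], and Ref. [12] is a recent review. To our knowledge, it has not been determined which functions $C(\omega)$ can occur, how deep the anticorrelation can be, or how far the sum rule of Ref. [2] extends.

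We answer these questions for diffusive conductors, dropping both assumptions behind (1). The main result is

$$
C(\omega)=\int\xi(d\mu)\,{\rm Re}\,\frac1{(\mu-i\omega)^2},\qquad \xi\ge0, \tag{2}
$$

with an explicit measure $\xi$. Eq. (1) is the case of a point mass at $\mu=\Gamma$. Zirnbauer's line shape is thus the elementary constituent of all the others. Even the Lorentzian is composite, its $\xi$ being Lebesgue measure on $[\Gamma,\infty)$.

Sect. 2 defines the model. Sect. 3 gives the covariance function, which is derived in Appendix A by a one-loop calculation in the nonlinear sigma model. Everything after that is an exact consequence of the one-loop result. Sect. 4 proves (2) and its converse. Sect. 5 treats the correlation hole and the sum rule, Sect. 6 extends (2) to the counting statistics, and Sect. 7 is a summary.

## 2. The network model

Electrons are noninteracting and at zero temperature. Following circuit theory [9,13], we divide the conductor into finitely many ergodic nodes $i$ with densities of states $\nu_i$. A connector $e$ joins either two nodes, in which case we call it *internal*, or a node and a probe, in which case it is a *contact*. The internal connectors make the set of nodes connected.

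Each connector has given transmission eigenvalues $T_p$. We need three numbers formed from them:

$$
g_e=\sum_pT_p,\qquad g_eF_e=\sum_pT_p(1-T_p),\qquad g_e\kappa_e=\sum_pT_p^2(1-T_p). \tag{3}
$$

Clearly $0\le\kappa_e\le1/4$ and $\kappa_e\le1-F_e$. The pair $(F,\kappa)$ equals $(1,0)$ for a tunnel connector (the limit $T_p\to0$), $(0,0)$ for an ideal one, and $(1/3,2/15)$ for a diffusive one.

A disordered conductor of any shape is represented by a fine mesh with diffusive internal connectors. We work in the metallic limit, where all $g_e$ and $\nu_i$ are multiplied by a common large factor. This leaves $\Gamma/E_c$ and all transparencies free.

For probe voltages $V=(V_1,\dots,V_n)$ the dissipated power is

$$
P_V(E)=\tfrac12\sum_{a,b}g_{ab}(E)\,(V_a-V_b)^2 . \tag{4}
$$

If each $V_a$ is 0 or 1, this is the conductance between two groups of probes. Individual coefficients follow from $g_{ab}+g_{ba}=-\partial^2P_V/\partial V_a\partial V_b$ for $a\ne b$. We consider only this symmetric part. It is the whole conductance matrix in classes I and III, and in every class if $n=2$.

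Let $u_i$ be the node potentials given by Kirchhoff's laws, and $x_e$ the voltage drop across $e$. To leading order $\langle P_V\rangle=\sum_eg_ex_e^2$, which for one node is the Hauser-Feshbach formula. We assume that some current flows.

Let $L$ be the Kirchhoff matrix of the nodes with all probes grounded. Thus $L_{ii}$ is the total conductance attached to $i$, and $-L_{ij}$ is the conductance between $i$ and $j$. With $N={\rm diag}(2\pi\nu_i)$, define the diffusion modes by

$$
L\psi_m=\lambda_mN\psi_m,\qquad \psi_m^TN\psi_l=\delta_{ml},\qquad 0<\lambda_0<\lambda_1\le\dots .
$$

The diffuson is

$$
{\cal D}=(L-i\omega N)^{-1}=\sum_m\frac{\psi_m\psi_m^T}{\lambda_m-i\omega}. \tag{5}
$$

For a matrix $Y$ we write $Y_{ml}=\psi_m^TY\psi_l$. The letters $m,l$ always refer to modes, and $i,j$ to nodes.

## 3. Covariance function for arbitrary contacts and arbitrary decay width

To an internal connector between $i$ and $j$ we assign three matrices, supported on rows and columns $i,j$:

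$$
\begin{aligned}
{\sf j}_e&=g_e\begin{pmatrix}F_e&\frac12-F_e\\ \frac12-F_e&F_e\end{pmatrix},\qquad
{\sf k}_e=\frac{g_e}2\begin{pmatrix}1-F_e&F_e\\F_e&1-F_e\end{pmatrix},\\
{\sf z}_e&=g_e\begin{pmatrix}\kappa_e&\frac14-\kappa_e\\ \frac14-\kappa_e&\kappa_e\end{pmatrix}.
\end{aligned}\tag{6}
$$

For a contact, only the diagonal entry belonging to its node is kept. Given two sets of voltages $V,V'$ with drops $x_e,x_e'$, put

$$
J=\sum_ex_e^2\,{\sf j}_e,\quad J'=\sum_ex_e'^2\,{\sf j}_e,\quad K=\sum_ex_ex_e'\,{\sf k}_e,\quad Z=\sum_ex_e^2x_e'^2\,{\sf z}_e .
$$

In Appendix A we expand a fluctuation determinant of the type introduced in Ref. [9] and find

$$
\langle\delta P_V(E+\omega)\,\delta P_{V'}(E)\rangle=c_k\,{\rm Re\,tr}\left[{\cal D}J{\cal D}J'+2\,{\cal D}K\overline{\cal D}K+{\cal D}Z\right]. \tag{7}
$$

For $V'=V$ we denote this function by $C(\omega)$.

Three known results are contained in (7). Consider first a single node, and set $G=\sum_ag_a$, $\Gamma=G/2\pi\nu$ and $p_a=g_a/G$. For tunnel contacts $K=Z=0$, and

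$$
J=\sum_ag_aV_a^2-\frac1G\Big(\sum_ag_aV_a\Big)^2 .
$$

Differentiation with respect to the voltages gives (1). A network reduces to this case when its contact conductances and $\omega$ are scaled by a factor $\epsilon\to0$. Indeed, only the constant mode in (5) then grows as $1/\epsilon$, and the internal drops are $O(\epsilon)$.

Second, for one node with two equal contacts of transparency $T$, and $\eta=\omega/\Gamma$,

$$
C=\frac{c_k}{16}\left[(1-T)^2\frac{1-\eta^2}{(1+\eta^2)^2}+\frac{T(2-T)/2}{1+\eta^2}\right].
$$

This is Eq. (5) of Ref. [8], where spin is not counted and $c_k=4/\beta$.

Third, let the mesh be refined. Write $\sigma$ for the conductivity, $\gamma$ for the contact conductance per unit area, and $\delta_C$ for the delta distribution on the contacts. Then $L=-\nabla\sigma\nabla+\gamma\delta_C$, and for $V'=V$

$$
\begin{aligned}
J&=\sigma|\nabla u|^2+F\gamma(u-V)^2\delta_C,\\
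K&=\sigma|\nabla u|^2+\tfrac12(1-F)\gamma(u-V)^2\delta_C,\\
Z&=\kappa\gamma(u-V)^4\delta_C .
\end{aligned}\tag{8}
$$

Where the contact terms need a cutoff, the mesh is kept at the mean-free path. The bulk terms are those of Refs. [3,4]. For a wire with good contacts they give $C(0)=3c_k\sum_{m\ge1}(\pi m)^{-4}=c_k/30$, which is the familiar $8/15$ in class I.

## 4. Decomposition into elementary line shapes

Call an internal connector a *bridge* if its removal disconnects the set of nodes. We impose the following condition.

**(H)** *Each internal connector has $\kappa_e\ge1/8$ or is a bridge.*

Since $2/15>1/8$, every diffusive conductor satisfies (H). So does every chain or tree of cavities, whatever its barriers. The contacts are not restricted at all.

Let $\Pi_\mu=\sum_{\lambda_m<\mu}\psi_m\psi_m^T$. Let $U_{ml}$ be the uniform probability measure on the interval between $\lambda_m$ and $\lambda_l$, which is a point mass if the two coincide. Our main statement is this:

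*For every network, $C$ has the form (2) with*

$$
\frac{\xi(d\mu)}{c_k}=\sum_{m,l}J_{ml}^2\,U_{ml}(d\mu)+\Big[4\sum_{\lambda_m<\mu}\sum_l\frac{K_{ml}^2}{\lambda_m+\lambda_l}+{\rm tr}\,\Pi_\mu Z\Big]d\mu . \tag{9}
$$

*Under (H), each of the three terms is a nonnegative measure.*

To obtain (9), insert (5) into (7) and use, for $a,b>0$,

$$
\begin{aligned}
\frac1{(a-i\omega)(b-i\omega)}&=\frac1{b-a}\int_a^b\frac{d\mu}{(\mu-i\omega)^2},\\
\frac1{(a-i\omega)(b+i\omega)}&=\frac1{a+b}\Big[\frac1{a-i\omega}+\frac1{b+i\omega}\Big],\\
\frac1{a-i\omega}&=\int_a^\infty\frac{d\mu}{(\mu-i\omega)^2}.
\end{aligned}\tag{10}
$$

The first two terms of (9) are manifestly nonnegative. The first has the form of Koplienko's second-order spectral shift [14].

For the third term it suffices to show ${\rm tr}\,\Pi_\mu{\sf z}_e\ge0$ for each $e$. For a contact, ${\sf z}_e$ is a nonnegative diagonal matrix. For an internal connector, its $2\times2$ block has eigenvalues $g_e/4$ and $g_e(2\kappa_e-1/4)$. It is therefore positive semidefinite if $\kappa_e\ge1/8$.

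It remains to treat a bridge between $i$ and $j$. All entries of ${\sf z}_e$ are nonnegative, so it is enough to show $(\Pi_\mu)_{ij}\ge0$. Let $R$ be the diagonal matrix equal to $+1$ on one side of the bridge and $-1$ on the other. The vectors $R\psi_m$ are again $N$-orthonormal. By Ky Fan's minimum principle [15], no set of $r$ such vectors gives a smaller sum of expectation values of $L$ than the lowest $r$ modes. Hence

$$
0\le\sum_{\lambda_m<\mu}\psi_m^T(RLR-L)\psi_m=4g_e\,(\Pi_\mu)_{ij}.
$$

The equality holds because $RLR$ differs from $L$ only in the sign of the entries $ij$ and $ji$. This completes the proof.

In the time domain, (2) reads

$$
C(\omega)=\int_0^\infty dt\,\cos(\omega t)\;t\,\varphi(t),\qquad \varphi(t)=\int\xi(d\mu)\,e^{-\mu t}.
$$

Thus $\varphi$ is completely monotone. By uniqueness of the Laplace transform, $C$ determines $\xi$. In particular, the line shape (1) cannot be decomposed any further.

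The converse also holds: *every function (2) with $\int\mu^{-2}\xi(d\mu)<\infty$ is a uniform limit of correlation functions of two-probe networks satisfying (H).*

To see this, approximate the finite measure $\mu^{-2}\xi$ on $(0,\infty)$ by finitely many point masses. The approximation of $C$ is uniform in $\omega$, because $\mu^2\,{\rm Re}(\mu-i\omega)^{-2}$ is bounded and has a bounded derivative with respect to $\ln\mu$. A cavity with two tunnel contacts supplies a point mass of weight $c_kp_1^2p_2^2$ at $\mu=\Gamma$. Its position is adjusted through $\nu$, and its weight through $p_1$ or by taking several copies. Contributions of cavities in parallel add. Joining the cavities into a chain by very weak bridges changes (7) arbitrarily little.

Eq. (2) is therefore the complete list of constraints on $C$ in this class of devices. Some condition like (H) is needed: Appendix B exhibits a loop of three tunnel junctions for which $\xi$ takes negative values.

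## 5. Depth of the correlation hole and the sum rule

Assume (H). Elementary algebra turns (2) into

$$
C(\omega)+\frac18C(0)=\int\xi(d\mu)\,\frac{(3\mu^2-\omega^2)^2}{8\mu^2(\mu^2+\omega^2)^2}.
$$

Consequently,

$$
C(\omega)\ \ge\ -\tfrac18\,C(0)\qquad\text{for all }\omega . \tag{11}
$$

*Equality occurs, at $|\omega|=\sqrt3\,\Gamma$, if and only if there is a single node and all current-carrying contacts are tunnel contacts.* These are precisely the two limits taken in Ref. [2].

The "if" part is Eq. (1). Conversely, equality forces $\xi$ to be a single point mass, so $K=0$ by (9). All entries of the ${\sf k}_e$ are nonnegative. Hence $x_e=0$ on every internal connector, and $(1-F_e)x_e=0$ on every contact. Then $J$ is diagonal, nonnegative and nonzero. The lowest mode $\psi_0$ has strictly positive components, so $\psi_0^TJ\psi_0>0$ and the point mass sits at $\lambda_0$. Every other element $J_{ml}$ must vanish, which means $J\propto N\psi_0\psi_0^TN$. Such a matrix is diagonal only if there is one node.

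The value $-1/4$ quoted in Ref. [8] is consistent with (11). It is measured in units of the ideal-contact variance, which is half of $C(0)$ in the tunnel limit.

The bound extends to single coefficients. *If all internal connectors are diffusive, (11) holds for the autocorrelation function of $g_{ab}+g_{ba}$, and of any linear combination of these.* Such a combination can be written as $X=\sum_r\epsilon_rP_{V^r}$ with $\epsilon_r=\pm1$. Setting $X_{ee'}=\sum_r\epsilon_rx_e^rx_{e'}^r$, we find from (7)

$$
\frac{C_X}{c_k}={\rm Re\,tr}\left[{\cal D}J_X{\cal D}J_X+{\cal D}Z_X\right]+2\sum_{e,e'}X_{ee'}^2\,{\rm tr}\,{\cal D}{\sf k}_e{\cal D}^\dagger{\sf k}_{e'} ,
$$

where $J_X=\sum_eX_{ee}{\sf j}_e$ and $Z_X=\sum_eX_{ee}^2{\sf z}_e$. The first term has the form (2) by the argument of Sect. 4, so it obeys (11). The second is nonnegative at every $\omega$, since $F_e=1/3\le1/2$ makes the internal ${\sf k}_e$ positive semidefinite. Adding a nonnegative function preserves (11).

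Two further consequences of (2) may be useful in analyzing data. First, $\xi$ is supported in $[\lambda_0,\infty)$, so there is no anticorrelation for $|\omega|<\lambda_0$. Second, the Taylor series of $C$ begins $M_0-3M_1\omega^2+5M_2\omega^4$, with $M_r=\int\mu^{-2r-2}\xi(d\mu)$. The Cauchy-Schwarz inequality gives

$$
C(0)\,C^{(4)}(0)\ \ge\ \tfrac{10}3\,C''(0)^2 . \tag{12}
$$

Equality again holds only for (1). A Gaussian line shape has the ratio 3 and is excluded.

We turn to the sum rule, for which (H) is not needed. The first term of (7) is analytic in the upper half of the $\omega$ plane and decays as $\omega^{-2}$, so its integral vanishes. The other two are integrated using (10):

$$
\int_{\bf R}C(\omega)\,d\omega=\pi c_k\Big[\,4\sum_{m,l}\frac{K_{ml}^2}{\lambda_m+\lambda_l}+{\rm tr}\,N^{-1}Z\Big]. \tag{13}
$$

Both terms are nonnegative. If $K=0$, then $Z=0$ as well, because $\kappa_e\le1-F_e$. Therefore *the integral vanishes if and only if the conductor is an equipotential and all current-carrying contacts are tunnel contacts.* This condition is weaker than $\Gamma\ll E_c$. It holds for any $\Gamma/E_c$ if every node is tunnel-coupled to the probes in the same proportions.

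As an illustration, take a uniform wire with tunnel contacts at its ends (compare Ref. [5]). Let $r_1,r_2$ be the contact resistances in units of the wire resistance, and $\rho=1+r_1+r_2$. Measure energies in units of $E_c=\hbar D/({\rm length})^2$. From (8),

$$
J=\rho^{-2}(1+r_1\delta_0+r_2\delta_1),\qquad K=\rho^{-2},\qquad Z=0 .
$$

The spectral determinant of $-\partial^2+z$ with Robin parameters $b_i=1/r_i$ is

$$
{\cal F}(z,b_1,b_2)=(z+b_1b_2)\frac{\sinh\sqrt z}{\sqrt z}+(b_1+b_2)\cosh\sqrt z .
$$

Eq. (7) becomes

$$
\frac{\rho^4C}{c_k}=\Big[-{\rm Re}\,\partial_s^2\ln{\cal F}(z-s,\,b_1-sr_1,\,b_2-sr_2)+\frac2\omega\,{\rm Im}\,\partial_z\ln{\cal F}(z,b_1,b_2)\Big]_{s=0,\ z=-i\omega}.
$$

For large $\omega$ we may use ${\cal F}\simeq e^{\sqrt z}(\sqrt z+b_1)(\sqrt z+b_2)/2\sqrt z$. This gives

$$
C(\omega)\simeq c_k\,\frac{r_1+r_2+3/4}{\sqrt2\,\rho^4}\,|\omega|^{-3/2}>0 . \tag{14}
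$$

However weak the contacts, the negative tail of (1) thus ends at a finite energy. Here the continuum limit has been taken first. It does not commute with the integral in (13): the $J$ term now decays only as $i(r_1^2+r_2^2)/\rho^4\omega$, which adds $\pi c_k(r_1^2+r_2^2)/\rho^4$ to that integral.

Finally, the metallic limit is essential for (11). In class IIb, the nonperturbative formula in Appendix B of Ref. [2] is proportional to

$$
{\rm Re}\,\frac{1-e^{-a(1-i\eta)}}{(1-i\eta)^2},\qquad a=2\pi\Gamma/\Delta,\quad \eta=\omega/\Gamma .
$$

At $\eta=\sqrt3$ and $a=4\pi/3\sqrt3$, its ratio to the value at $\eta=0$ is $-(1+2e^{-a})/[8(1-e^{-a})]\approx-0.16$. Resolved levels can therefore produce a deeper hole than any diffusive metallic device.

## 6. Extension to the counting statistics

For a two-probe device with transmission eigenvalues $\tau_r(E)$, let

$$
\Phi_\chi(E)=\sum_r\ln\left[1-\tau_r(E)\sin^2(\chi/2)\right].
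$$

This is the generating function of transferred charge [16], and its leading term is $-\chi^2g/4$. We now show that *the autocorrelation function of $\Phi_\chi$ has the form (2) at finite $\chi$*, for diffusive internal connectors and arbitrary contacts.

We use the matrices $A(\chi,\chi')$ and $B(\chi,\chi')$ of Appendix A and absorb $N$ into them by a congruence. We take $0<\chi<\pi$ and assume that the saddle point is stable, meaning $A\pm B>0$ at $\chi'=\chi$. By continuity this holds at least for $\chi$ in an interval starting at zero.

Let $\alpha_m$ be the eigenvalues of $A(\chi,0)$. Let $\Omega_m^2$ be those of $(A+B)(A-B)$ at $\chi'=\chi$. Since $B(\chi,0)=0$, Eq. (A.5) gives

$$
\langle\delta\Phi_\chi(E+\omega)\,\delta\Phi_\chi(E)\rangle=\frac{c_k}2\sum_m\ln\frac{(\alpha_m^2+\omega^2)^2}{(\Omega_m^2+\omega^2)(\lambda_m^2+\omega^2)} .
$$

With $f_\mu(\alpha)=\min(\alpha,\mu)$ we have, for $\alpha>0$ and $\omega\neq0$,

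$$
\int_0^\infty f_\mu(\alpha)\,{\rm Re}(\mu-i\omega)^{-2}\,d\mu=\tfrac12\ln(1+\alpha^2/\omega^2).
$$

The covariance therefore has the form (2), with density

$$
\frac{d\xi}{d\mu}=c_k\sum_m\left[2f_\mu(\alpha_m)-f_\mu(\lambda_m)-f_\mu(\Omega_m)\right]. \tag{15}
$$

Its positivity follows from two facts.

The first is the inequality of Bhatia and Kittaneh [17] for ordered singular values, $2s_m(XY^\dagger)\le s_m(X^\dagger X+Y^\dagger Y)$. With $X=(A+B)^{1/2}$ and $Y=(A-B)^{1/2}$, it shows that $\Omega_m$ is at most the corresponding eigenvalue of $A(\chi,\chi)$.

The second is the matrix inequality

$$
2A(\chi,0)\ \ge\ L+A(\chi,\chi), \tag{16}
$$

which also shows that $\alpha_m>0$. By (A.4), each connector contributes to the difference of the two sides the diagonal entry $\sum_pT^2(1-T)s^4/d^2$ and the off-diagonal entry $\sum_pT(c/d-1)^2$. Both are nonnegative, which settles the contacts.

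For an internal connector we must show that the diagonal entry is the larger. Let $\theta$ be the angle across the connector, and $I(\theta)=\sum_p2Tsc/d$. Its contribution to $A_{ii}-A_{ij}$ is

- $2g_e$ at $(0,0)$,
- $\frac12I\cot(\theta/4)$ at $(\chi,0)$,
- $dI/d\theta+\frac12I\cot(\theta/2)$ at $(\chi,\chi)$.

A diffusive connector has $I=g_e\theta$ [13]. With $t=\theta/4$, the diagonal entry minus the off-diagonal one is then

$$
g_e\,(3t\cot t+t\tan t-3)=g_e\sum_{r\ge2}(4^r-4)\,\beta_r\,t^{2r}\ge0 .
$$

Here $t\cot t=1-\sum_{r\ge1}\beta_rt^{2r}$ with $\beta_r>0$, and we used $\tan t=\cot t-2\cot2t$. This proves (16).

The function $Y\mapsto{\rm tr}f_\mu(Y)$ is increasing and concave on symmetric matrices. Combining the two facts,

$$
2\,{\rm tr}f_\mu\big(A(\chi,0)\big)\ge{\rm tr}f_\mu(L)+{\rm tr}f_\mu\big(A(\chi,\chi)\big)\ge\sum_m\left[f_\mu(\lambda_m)+f_\mu(\Omega_m)\right].
$$

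Thus (15) is nonnegative, and the bounds (11) and (12) hold for $\Phi_\chi$ too.

## 7. Summary

Ref. [2] obtained one line shape and one sum rule, for decay-width dominated conductors with weak contacts. We have removed both restrictions within the metallic regime. Eq. (7) gives the covariance of the symmetrized conductance coefficients for any network. For diffusive conductors, and for trees of cavities, the autocorrelation function of the dissipated power is a positive superposition of Zirnbauer's line shapes, and no further constraint exists. His limit turns out to be extremal. It alone attains the deepest possible hole, $-C(0)/8$, and it gives the smallest possible value, zero, of the integral (13).

All of this holds to leading order in the inverse conductance. We have not treated localization, the regime $\Gamma\lesssim\Delta$, or the antisymmetric part of $g_{ab}$ in a magnetic field. We also do not know whether (11) survives in networks that violate (H).

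## Appendix A

We derive Eq. (7), beginning with spinless electrons in the unitary class. Let $H$ be the Hamiltonian of the closed conductor, and $W=(W_1,\dots,W_n)$ its coupling to the leads. Then $S=(1-i{\cal R})/(1+i{\cal R})$ with ${\cal R}=\pi W^\dagger(E-H)^{-1}W$. Assign to probe $a$ the angle $\theta_a=\chi V_a$ and the matrix $Q_a=\sigma_3\cos\theta_a+\sigma_1\sin\theta_a$, and define

$$
{\cal N}_\chi(E)=\det\Big(E-H+i\pi\sum_aW_aW_a^\dagger\otimes Q_a\Big).
$$

With $\hat Q=\oplus_aQ_a$ and $\Pi=(1+\hat Q)/2$, one has

$$
{\cal N}_\chi=\det(E-H)^2\det(1+i\hat Q{\cal R}),\qquad 1+i\hat Q{\cal R}=\big(\Pi+(1-\Pi)S\big)(1+i{\cal R}).
$$

Let $\hat c$ and $\hat s$ be diagonal, with entries $\cos(\theta_a/2)$ and $\sin(\theta_a/2)$ in lead $a$. It follows that

$$
\Phi_\chi=\ln\frac{{\cal N}_\chi}{{\cal N}_0}=\ln\det\big(\hat cS\hat cS^\dagger+\hat sS\hat sS^\dagger\big)=-\frac{\chi^2}4P_V+O(\chi^4). \tag{A.1}
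$$

For two probes and $V=(1,0)$ this is the function of Sect. 6.

We now use the standard sigma model of a network [5,9,18]. The average of ${\cal N}_\chi(E+\omega)^{n_1}{\cal N}_{\chi'}(E)^{n_2}$, where the second factor is built from $V'$, is proportional to $\int\prod_idQ_i\,e^{-{\cal S}}$ with

$$
{\cal S}=-\frac12\sum_{e=(ij)}\sum_p{\rm tr}\ln\Big[1+\frac{T_p}4\big(\{Q_i,Q_j\}-2\big)\Big]+i\pi\sum_i\nu_i\,{\rm tr}\,\hat EQ_i . \tag{A.2}
$$

The $Q_i$ are traceless hermitean matrices of size $2(n_1+n_2)$ with $Q_i^2=1$. They are fixed at the probes. The matrix $\hat E$ equals $E+\omega$ on the first $n_1$ replicas and $E$ on the others. The covariance of the two logarithms is the coefficient of $n_1n_2$ in the logarithm of the average.

The saddle point is replica-diagonal, with angles $\theta_i$ in the first group and $\theta_i'$ in the second. Stationarity means conservation of the currents $I(\theta)$ of Sect. 6, so $\theta_i=\chi u_i+O(\chi^3)$. The saddle-point action is linear in $n_1$ and $n_2$. The leading $n_1n_2$ term thus comes from Gaussian fluctuations that mix one replica from each group. Different pairs of replicas decouple, so we consider one pair.

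Let $a_i=(\cos\frac{\theta_i}2,\sin\frac{\theta_i}2)$ and $b_i=(-\sin\frac{\theta_i}2,\cos\frac{\theta_i}2)$ be the eigenvectors of the saddle point in the first replica, and $a_i',b_i'$ those in the second. We parametrize the positive eigenspace of $Q_i$ by the orthonormal vectors

$$
\frac{a_i+w_ib_i'}{\sqrt{1+|w_i|^2}},\qquad\frac{a_i'+\bar v_ib_i}{\sqrt{1+|v_i|^2}} ,
$$

with $w=v=0$ at the probes. Let $O$ be the $2\times2$ matrix of overlaps between these vectors at $i$ and at $j$. One channel contributes to $e^{-{\cal S}}$ the factor

$$
\det(1-T+TOO^\dagger)=(1-T)^2+T(1-T)\,{\rm tr}\,OO^\dagger+T^2|\det O|^2 . \tag{A.3}
$$

Put $\theta=\theta_i-\theta_j$, $c=\cos(\theta/2)$, $s=\sin(\theta/2)$ and $d=1-Ts^2$, and likewise with primes. To second order,

$$
\begin{aligned}
O_{11}&=c+c'\bar w_iw_j-\tfrac c2\big(|w_i|^2+|w_j|^2\big), & O_{12}&=s\bar v_j-s'\bar w_i,\\
O_{22}&=c'+c\,v_i\bar v_j-\tfrac{c'}2\big(|v_i|^2+|v_j|^2\big), & O_{21}&=s'w_j-sv_i .
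\end{aligned}
$$

The zeroth order of (A.3) is $dd'$. The energy term of (A.2) is $-2\pi i\nu_i\omega(|w_i|^2-|v_i|^2)$. Collecting terms, the quadratic action is $(w,v)^\dagger{\cal M}(w,v)$ with

$$
{\cal M}(\chi,\chi')=\begin{pmatrix}A-i\omega N&B\\B&A+i\omega N\end{pmatrix}.
$$

The real symmetric matrices $A$ and $B$ receive from each channel of the connector $(ij)$ the contributions

$$
\begin{aligned}
A_{ii}=A_{jj}&=T\,\frac{c^2c'^2-(1-T)s^2s'^2}{dd'}, & A_{ij}&=-\frac{Tcc'}{dd'},\\
B_{ii}=B_{jj}&=\frac{T^2cc'ss'}{dd'}, & B_{ij}&=\frac{T(1-T)ss'}{dd'} .
\end{aligned}\tag{A.4}
$$

The Gaussian integral is $(\det{\cal M})^{-n_1n_2}$. In a general universality class, each gapless diffuson or cooperon gives one such factor, and there are $c_k/2$ of them. The cooperons have the same kernel because the $Q_a$ are real. Dividing by ${\cal N}_0$, we arrive at

$$
\langle\delta\Phi_\chi(E+\omega)\,\delta\Phi_{\chi'}(E)\rangle=\frac{c_k}2\ln\frac{\det{\cal M}(\chi,0)\,\det{\cal M}(0,\chi')}{\det{\cal M}(\chi,\chi')\,\det{\cal M}(0,0)} . \tag{A.5}
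$$

Higher loops are smaller by the inverse conductance.

It remains to expand in $\chi$ and $\chi'$. With $\phi=s^2/d=\theta^2/4+O(\theta^4)$, the first entry of (A.4) is

$$
A_{ii}=T\left[1-(1-T)(\phi+\phi')-T(1-T)\phi\phi'\right].
$$

Moreover $c/d=1+(2T-1)\theta^2/8+O(\theta^4)$. Summing over channels with the help of (3), we obtain

$$
A=L-\tfrac14(\chi^2J+\chi'^2J')-\tfrac1{16}\chi^2\chi'^2Z+\dots,\qquad B=\tfrac12\chi\chi'K+\dots .
$$

The omitted terms contain at least a third power of $\chi$ or of $\chi'$. The coefficient of $\chi^2\chi'^2$ in $-\ln\det{\cal M}$ is therefore

$$
\tfrac18\,{\rm Re\,tr}\left[{\cal D}J{\cal D}J'+{\cal D}Z\right]+\tfrac14\,{\rm tr}\,{\cal D}K\overline{\cal D}K .
$$

By (A.1) and (A.5), multiplying by $8c_k$ gives Eq. (7).

## Appendix B

We show that $\xi$ can fail to be positive without (H). Take three nodes with $N=1$, joined by tunnel connectors with $g_{12}=1$ and $g_{13}=g_{23}=3/\sqrt2$. A common large factor multiplying all $g_e$ and $\nu_i$ has no effect on (9).

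Attach two probes to each node by equal tunnel contacts, with conductances such that $L_{11}=L_{22}=\Lambda$ and $L_{33}=\Lambda-1$. The mean voltage of each pair of probes can be chosen to make $u=(1,-1,0)$. The voltage difference within a pair raises $J_{ii}$ by any desired amount, so we can arrange $J_{11}=J_{22}=J_{33}+2$. (These subscripts refer to nodes.)

The vector $(1,-1,0)$ is an eigenvector of both $L$ and $J$. In the basis $(1,1,0)/\sqrt2$, $(0,0,1)$ of its orthogonal complement, each of the two matrices has equal diagonal entries. Hence they commute, and the first term of (9) consists of point masses at the eigenvalues $\Lambda-4$, $\Lambda+1$ and $\Lambda+2$.

The highest mode is $\psi=(\frac12,\frac12,-\frac1{\sqrt2})$. The matrix $Z$ has zero diagonal, $Z_{12}=4$, and $Z_{13}=Z_{23}=3/(4\sqrt2)$. Thus $\psi^TZ\psi=5/4$ and ${\rm tr}\,Z=0$. Since $K$ does not depend on $\Lambda$, Eq. (9) gives

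$$
\frac{d\xi}{d\mu}=c_k\left[-\tfrac54+O(\Lambda^{-1})\right]\qquad(\Lambda+1<\mu<\Lambda+2),
$$

which is negative for large $\Lambda$. As $C$ determines $\xi$ uniquely, no positive representation exists for this device.
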